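\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{announcethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Chow}{CH}
\DeclareMathOperator{\chow}{ch}
\DeclareMathOperator{\Cyc}{Z}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\Dperf}{D^{perf}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Kzero}{K_0}
\DeclareMathOperator{\length}{length}
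\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}
\title{Tensor triangular Chow groups of regular schemes\\ via fractional ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Klein proved that P.~Balmer's tensor triangular Chow groups of $\Dperf(X)$ are the classical Chow groups when $X$ is a non-singular variety. We give a short and elementary proof, valid for every regular noetherian scheme. It consists of an induction on length and an application of the Schreier refinement argument, and it uses no higher $\mathrm{K}$-theory and no determinants.
\end{abstract}

\tableofcontents

\section{Introduction}
The Chow group $\Chow^s(X)$ of a variety $X$ has an explicit presentation: the generators are the subvarieties of codimension $s$, and the relations are divisors of rational functions. Balmer's Chow groups $\Chow^{\Delta}_p(\cK)$ of a tensor triangulated category $\cK$ (see \cite{Bal13}) are less explicit. Their generators are the objects of an idempotent completion, and their relations come from the kernel of a map of Grothendieck groups. Klein showed in \cite[Theorem 3.2.6]{Kle16} that the two constructions agree for $\cK = \Dperf(X)$, if $X$ is non-singular, separated and of finite type over a field. In this article we prove his theorem by comparing the two presentations directly. Neither the base field nor separatedness plays a role.

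\begin{announcethm}[\ref{agreement}]
Let $X$ be a regular noetherian scheme, and take minus the Krull codimension as the dimension function on $\Dperf(X)$. For every $p \in \mathbb{Z}$ there are isomorphisms
\[\Cyc^{\Delta}_p(\Dperf(X)) \cong \Cyc^{-p}(X) \qquad\text{and}\qquad \Chow^{\Delta}_p(\Dperf(X)) \cong \Chow^{-p}(X)~.\]
\end{announcethm}

The proof in \cite{Kle16} has two stages. First, Keller's criterion and the Artin--Rees lemma identify the subquotients of the support filtration with bounded derived categories of abelian categories, which are idempotent complete by \cite{BS01}. Then the relations are found from Quillen's localization and d\'evissage theorems, together with his computation of a differential in the coniveau spectral sequence \cite[\S 7, Proposition 5.14]{Qui73}. The later versions \cite[Corollary 3.6]{Kle15} and \cite[Section 2]{BK16} also rest on Quillen's work. The Stacks project \cite[Chow Homology, ``Rational equivalence and K-groups'']{Sta} contains a substitute for the second stage. It avoids higher $\mathrm{K}$-theory, but requires a theory of determinants of periodic complexes of finite length modules.

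We replace both stages by one observation: a coherent sheaf with non-zero stalk at a point $w$ surjects onto a fractional ideal on $\overline{\{w\}}$. Applied to the top cohomology of a complex, this lowers the length of an object of the idempotent completion by one, and the cycle groups are computed by induction (Section \ref{seccycles}). Applied to sheaves whose support is one dimension larger, it gives filtrations whose factors have evident classes in the Chow group. Any two filtrations have isomorphic refinements, and this determines the relations (Section \ref{secrat}). No determinant appears, because an isomorphism of fractional ideals is already a rational function. Apart from textbook algebra, we quote only the three facts listed in Section \ref{sectt}, which serve to spell out the definition of $\Chow^{\Delta}_p(\Dperf(X))$. As a by-product, we remove the hypothesis of an ample line bundle from \cite[Theorem 5.2.1]{Kle16} (see Corollary \ref{coralt}).

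The closest earlier work for Section \ref{secrat} is in commutative algebra. Eagon \cite{Eag68} described the Grothendieck group of finitely generated modules in terms of prime filtrations. Chan \cite{Cha99} proved that, over a noetherian ring of dimension $d$, the parts of dimension $d$ and $d-1$ of a prime filtration are well defined up to rational equivalence (see also \cite[Theorem 2.1]{CK13}). Proposition \ref{propextend} is a global form of her result, in which fractional ideals replace the modules $R/\mathfrak{p}$. The refinement argument is the one from Heller's d\'evissage theorem for $\Kzero$ (see \cite[Theorem II.6.3]{Wei13}). For varieties, the resulting invariant is the generalized first Chern class that Belousov \cite{Bel17} obtains from Quillen's spectral sequence. In Section \ref{seccycles}, the passage from $A$ to $A \oplus \Sigma A$ is a standard device for dense subcategories (cf.\ \cite{Tho97}), and the induction is in the spirit of the theorem of Le and Chen \cite{LC07} that a bounded t-structure forces idempotent completeness. Our contribution is to adapt these ideas so that they give the whole comparison. None of the results in this paragraph is assumed below.

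\section{Definitions and conventions}

\subsection{Cycles and coherent sheaves}
\begin{conv}
Throughout, $X$ is a regular noetherian scheme and $p$ is an integer. For $x \in X$ we put $\delta(x) := -\dim \cO_{X,x}$, and we write $X_p := \{x \in X : \delta(x) = p\}$. Closures of points carry the reduced scheme structure. Subsheaves and filtrations of coherent sheaves are understood to be coherent.
\end{conv}

The group $\Cyc^{-p}(X)$ is the free abelian group on $X_p$. Since regular local rings are Cohen--Macaulay, we have
\begin{equation}\label{eqdim}
\delta(w) - \delta(x) = \dim \cO_{W,x} \qquad \text{for } x \in W = \overline{\{w\}}
\end{equation}
(see \cite[Theorems 17.4 and 17.8]{Mat86}). So if $w \in X_{p+1}$, the points of codimension one in $W$ are those of $W \cap X_p$. The divisor $\divis(f) \in \Cyc^{-p}(X)$ of $f \in k(w)^{\times}$ is supported on these points. Its coefficient at $x$ is
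\[\length(R/aR) - \length(R/bR)~, \qquad \text{where } R = \cO_{W,x} \text{ and } f = a/b \text{ with } a,b \in R\]
(see \cite[Sections 1.2 and 1.3]{Ful98}). These divisors generate a subgroup $\Rat^{-p}(X)$, and the quotient by it is $\Chow^{-p}(X)$.

Let $\cM_p$ be the category of coherent sheaves $F$ such that $\delta \leq p$ on $\supp(F)$. By (\ref{eqdim}), $\delta$ drops under proper specialization, so for $F \in \cM_p$ the points of $X_p \cap \supp(F)$ are generic points of $\supp(F)$. There are therefore finitely many of them, and the stalks of $F$ at these points have finite length. The cycle
\[z(F) := \sum_{x \in X_p} \length(F_x) \cdot x \ \in\ \Cyc^{-p}(X)\]
is additive on short exact sequences in $\cM_p$.

\subsection{Tensor triangular Chow groups}\label{sectt}
Put $\cK := \Dperf(X)$. We use the following standard facts.
\begin{enumerate}[label=(\roman*)]
\item As $X$ is regular and noetherian, a complex of $\cO_X$-modules is perfect exactly when its cohomology is bounded and coherent \cite[Tag 0FDC]{Sta}.
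\item There is a homeomorphism $\Spc(\cK) \cong X$ that takes the support of a complex to the support of its total cohomology \cite[Corollary 5.6]{Bal05}.
\item The idempotent completion $\mathcal{T}^{\natural}$ of a triangulated category $\mathcal{T}$ is triangulated. Its distinguished triangles are the direct summands of those of $\mathcal{T}$, and $\mathcal{T} \to \mathcal{T}^{\natural}$ is exact and fully faithful \cite[Section 1]{BS01}.
\end{enumerate}
By (ii), minus the Krull codimension on $\Spc(\cK)$ is the function $\delta$. By (i) and (ii), the subcategory $\cK_{(p)}$ of objects with support of dimension $\leq p$ consists of the complexes with bounded cohomology lying in $\cM_p$. In particular, it contains the sheaves of $\cM_p$ and is stable under the canonical truncations $\tau^{\leq n}$ and $\tau^{>n}$.

\begin{dfn}[see \cite{Bal13}]\label{defchow}
Let $\cQ := \cK_{(p)}/\cK_{(p-1)}$, and let
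\[\Kzero(\cK_{(p+1)}) \xleftarrow{\ i\ } \Kzero(\cK_{(p)}) \xrightarrow{\ q^{\natural}\ } \Kzero(\cQ^{\natural})\]
be induced by the inclusion and by the composite $\cK_{(p)} \to \cQ \to \cQ^{\natural}$. Then
\[\Cyc^{\Delta}_p(\cK) := \Kzero(\cQ^{\natural}) \qquad\text{and}\qquad \Chow^{\Delta}_p(\cK) := \Cyc^{\Delta}_p(\cK)/q^{\natural}(\ker i)~.\]
\end{dfn}

\subsection{Fractional ideals}
Let $w \in X$ and $W = \overline{\{w\}}$. We denote by $\cR_W$ the direct image of $k(w)$ under $\operatorname{Spec} k(w) \to X$. This quasi-coherent sheaf has sections $k(w)$ over the open sets containing $w$, and $0$ over the others. A \emph{fractional ideal on $W$} is a non-zero coherent subsheaf of $\cR_W$, for example $\cO_W$.

The sections of $\cR_W$ are determined by their germs at $w$, so every fractional ideal on $W$ has stalk $k(w)$ at $w$. This has three consequences for fractional ideals $L,L'$ on $W$:
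\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $L \cap L'$ is a fractional ideal.
\item\label{F2} If $L' \subset L$, then $L/L'$ is supported in $W \setminus \{w\}$, and so lies in $\cM_{\delta(w)-1}$.
\item\label{F3} Every isomorphism $L \to L'$ is multiplication by some $f \in k(w)^{\times}$, since this is true at $w$.
\end{enumerate}

\begin{lma}\label{lmaquot}
A coherent sheaf $F$ with $F_w \neq 0$ surjects onto a fractional ideal on $W$.
\end{lma}
\begin{proof}
Nakayama's lemma gives a surjection $F_w \to k(w)$. Take the image of the adjoint morphism $F \to \cR_W$.
\end{proof}

\section{Comparison with the classical groups}

\subsection{Cycle groups}\label{seccycles}
For $x \in X_p$ and $n \in \mathbb{Z}$, the cohomological functor $C \mapsto \HH^n(C)_x$ on $\cK_{(p)}$ vanishes on $\cK_{(p-1)}$. It thus descends to a functor $\HH^n_x$ on $\cQ$, which we extend to $\cQ^{\natural}$ by taking images of idempotents. The extension is cohomological by (iii), as a direct summand of an exact sequence is exact. Every $A \in \cQ^{\natural}$ is a summand of an object of $\cQ$, so its \emph{total length}
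\[\lambda(A) := \sum_{n \in \mathbb{Z}} \sum_{x \in X_p} \length \HH^n_x(A)\]
is finite. The long exact sequences show that we get a homomorphism
\[\rho: \Cyc^{\Delta}_p(\cK) \to \Cyc^{-p}(X)~, \qquad [A] \mapsto \sum_{n \in \mathbb{Z}} \sum_{x \in X_p} (-1)^n \length\left(\HH^n_x(A)\right) \cdot x~.\]

\begin{prop}\label{propcycles}
The map $\rho$ is an isomorphism.
\end{prop}
\begin{proof}
Define $\sigma: \Cyc^{-p}(X) \to \Cyc^{\Delta}_p(\cK)$ by $\sigma(x) := [\cO_V]$, where $V = \overline{\{x\}}$. Then $\rho\sigma = \id$, so it suffices to prove that $[A] \in \im(\sigma)$ for all $A \in \cQ^{\natural}$. We use induction on $\lambda(A)$.

Choose $B$ such that $A \oplus B$ lies in $\cQ$. The endomorphism $0_A \oplus \id_B$ of this object has cone $A \oplus \Sigma A$. Hence $A \oplus \Sigma A$ is isomorphic in $\cQ^{\natural}$ to a complex $C \in \cK_{(p)}$, and
\begin{equation}\label{eqdouble}
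\HH^m(C)_y \cong \HH^m_y(A) \oplus \HH^{m+1}_y(A) \qquad \text{for all } m \in \mathbb{Z},\ y \in X_p~.
\end{equation}
If $\lambda(A) = 0$, then $C \in \cK_{(p-1)}$. So $C$ vanishes in $\cQ^{\natural}$, as does its summand $A$.

Otherwise, choose a pair $(n,x)$ with $\HH^n_x(A) \neq 0$ and $n$ as large as possible. By (\ref{eqdouble}), the inclusion $A \to C$ is an isomorphism on $\HH^n_x$, and $\tau^{>n}C \in \cK_{(p-1)}$. The latter means that $\tau^{\leq n}C \to C$ is invertible in $\cQ$. By Lemma \ref{lmaquot}, $\HH^n(C)$ surjects onto a fractional ideal $L$ on $V = \overline{\{x\}}$. The composite
\[A \to C \cong \tau^{\leq n} C \to \Sigma^{-n}\HH^n(C) \to \Sigma^{-n} L\]
is then surjective on $\HH^n_x$. Complete it to a distinguished triangle $A' \to A \to \Sigma^{-n}L \to \Sigma A'$. The module $\HH^m_y(\Sigma^{-n}L)$ is $k(x)$ for $(m,y) = (n,x)$ and zero otherwise, so the long exact sequences give $\lambda(A') = \lambda(A) - 1$. By \ref{F1} and \ref{F2}, we have $L \cong L \cap \cO_V \cong \cO_V$ in $\cQ$. Therefore $[A] = [A'] + (-1)^n\sigma(x)$, which lies in $\im(\sigma)$ by induction.
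\end{proof}

\subsection{Rational equivalence}\label{secrat}
We now extend the cycle $z$, taken modulo rational equivalence, to an additive function on $\cM_{p+1}$. The starting point is the classical index of one lattice in another. Let $w \in X_{p+1}$, and let $L,M$ be fractional ideals on $W = \overline{\{w\}}$. By \ref{F1} and \ref{F2}, we can choose a fractional ideal $N \subset L \cap M$ and put
\[[L:M] := z(L/N) - z(M/N) \ \in\ \Cyc^{-p}(X)~.\]
The choice does not matter, since passing from $L \cap M$ to $N$ adds $z((L \cap M)/N)$ to both terms.

\begin{lma}\label{lmaindex}
For fractional ideals $L,M,P$ on $W$ and $f \in k(w)^{\times}$, we have
\[[L:P] = [L:M] + [M:P]~, \qquad [fL:fM] = [L:M]~, \qquad [\cO_W : f\cO_W] = \divis(f)~.\]
\end{lma}
\begin{proof}
For the first identity, compute all terms with $N = L \cap M \cap P$. The second holds because $fL/fN \cong L/N$ and $fM/fN \cong M/N$. For the third, take $N = \cO_W \cap f\cO_W$, let $x \in W \cap X_p$, and write $f = a/b$ with $a,b \in R = \cO_{W,x}$. As $N_x$ contains $aR = fbR$, the coefficient of $x$ is
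\begin{align*}
\length(R/N_x) - \length(fR/N_x) &= \length(R/aR) - \length(fR/fbR)\\
&= \length(R/aR) - \length(R/bR)~. \qedhere
\end{align*}
\end{proof}

\begin{dfn}
A coherent sheaf $E$ is \emph{elementary} if either $E \in \cM_p$, or $E$ is isomorphic to a fractional ideal $L$ on $W = \overline{\{w\}}$ for some $w \in X_{p+1}$. We define $c(E) \in \Chow^{-p}(X)$ as the class of $z(E)$ in the first case, and as the class of $[L:\cO_W]$ in the second.
\end{dfn}

In the second case, $E$ determines $W = \supp(E)$, and by \ref{F3} any other choice of $L$ has the form $fL$. Lemma \ref{lmaindex} gives
\[[fL:\cO_W] = [fL:f\cO_W] - [\cO_W:f\cO_W] = [L:\cO_W] - \divis(f)~,\]
so $c(E)$ depends only on the isomorphism class of $E$.

\begin{lma}\label{lmaelem}
If $E$ is elementary and $E' \subset E$, then $E'$ and $E/E'$ are elementary, and $c(E) = c(E') + c(E/E')$.
\end{lma}
\begin{proof}
This is clear if $E \in \cM_p$ or $E' = 0$. Otherwise we may assume that $E' \subset E$ are fractional ideals on $W$. Then $E/E' \in \cM_p$ by \ref{F2}, and
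\[[E:\cO_W] = [E:E'] + [E':\cO_W] = z(E/E') + [E':\cO_W]~. \qedhere\]
\end{proof}

\begin{prop}\label{propextend}
The function $c$ extends to a function $\cM_{p+1} \to \Chow^{-p}(X)$ that is additive on short exact sequences.
\end{prop}
\begin{proof}
Every $F \in \cM_{p+1}$ has a filtration $0 = F_0 \subset \dots \subset F_r = F$ with elementary factors. Indeed, if $F \notin \cM_p$, then Lemma \ref{lmaquot} gives a surjection onto a fractional ideal whose kernel has a smaller value of $\sum_{w \in X_{p+1}} \length(F_w)$, and we conclude by induction. We set
\[c(F) := \sum_a c(F_a/F_{a-1})~.\]
Let $(G_b)$ be a second such filtration. The images of the sheaves $F_a \cap G_b$ filter $F_a/F_{a-1}$, with factors
\[E_{ab} = \frac{F_a \cap G_b}{(F_{a-1} \cap G_b) + (F_a \cap G_{b-1})}~.\]
By repeated use of Lemma \ref{lmaelem}, the $E_{ab}$ are elementary and $c(F_a/F_{a-1}) = \sum_b c(E_{ab})$. The formula for $E_{ab}$ is symmetric in the two filtrations, so
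\[\sum_a c(F_a/F_{a-1}) = \sum_{a,b} c(E_{ab}) = \sum_b c(G_b/G_{b-1})~.\]
Thus $c(F)$ is well defined, and it has its former value if $F$ is elementary. For $F' \subset F$, concatenating filtrations of $F'$ and $F/F'$ gives $c(F) = c(F') + c(F/F')$.
\end{proof}

\subsection{The agreement theorem}
\begin{thm}\label{agreement}
Let $X$ be a regular noetherian scheme, and take minus the Krull codimension as the dimension function on $\Dperf(X)$. For every $p \in \mathbb{Z}$, the map $\rho$ induces isomorphisms
\[\Cyc^{\Delta}_p(\Dperf(X)) \cong \Cyc^{-p}(X) \qquad\text{and}\qquad \Chow^{\Delta}_p(\Dperf(X)) \cong \Chow^{-p}(X)~.\]
\end{thm}
\begin{proof}
By Proposition \ref{propcycles}, it remains to prove that $\rho q^{\natural}(\ker i) = \Rat^{-p}(X)$.

By Proposition \ref{propextend} and the long exact cohomology sequence, $\chi[C] := \sum_n (-1)^n c(\HH^n(C))$ defines a homomorphism on $\Kzero(\cK_{(p+1)})$. For $C \in \cK_{(p)}$ we have $\rho q^{\natural}[C] = \sum_n (-1)^n z(\HH^n(C))$, so the square
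\[
\xymatrix{
\Kzero(\cK_{(p)}) \ar[r]^-{i} \ar[d]_{\rho q^{\natural}} & \Kzero(\cK_{(p+1)}) \ar[d]^{\chi} \\
\Cyc^{-p}(X) \ar@{->>}[r] & \Chow^{-p}(X)
}
\]
commutes. Hence $\rho q^{\natural}(\ker i) \subset \Rat^{-p}(X)$.

Conversely, let $w \in X_{p+1}$ and $f \in k(w)^{\times}$. With $W = \overline{\{w\}}$ and $N = \cO_W \cap f\cO_W$, put
\begin{equation}\label{eqxi}
\xi_f := [\cO_W/N] - [f\cO_W/N] \ \in\ \Kzero(\cK_{(p)})~.
\end{equation}
Then $i(\xi_f) = [\cO_W] - [f\cO_W] = 0$, and $\rho q^{\natural}(\xi_f) = [\cO_W:f\cO_W] = \divis(f)$ by Lemma \ref{lmaindex}.
\end{proof}

\begin{rem}
Regularity entered only through formula (\ref{eqdim}) and fact (i). If $X$ is any scheme of finite type over a field, then (\ref{eqdim}) holds for $\delta(x) = \dim \overline{\{x\}}$. The same proof therefore shows that the formulas of Definition \ref{defchow}, applied to $\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}(X)$ filtered by dimension of support, give $\Cyc_p(X)$ and $\Chow_p(X)$. For the singular case, compare \cite[Section 3.2]{Kle16} and \cite{Kle15}.
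\end{rem}

\subsection{Divisors of automorphisms}
Following \cite{Bal13}, Klein considers a second quotient $\chow^{\Delta}_p(\cK) := \Cyc^{\Delta}_p(\cK)/\mathfrak{I}$ in \cite[Section 5]{Kle16}. The subgroup $\mathfrak{I}$ is generated by the divisors of the automorphisms $\alpha\beta^{-1}$ in $\cK_{(p+1)}/\cK_{(p)}$. These are the elements
\[q^{\natural}\left([\cone(\alpha)] - [\cone(\beta)]\right)~,\]
where $\alpha,\beta: B \to A$ are morphisms in $\cK_{(p+1)}$ with cones in $\cK_{(p)}$. He identifies this quotient with $\Chow^{-p}(X)$ for non-singular varieties that carry an ample line bundle. The elements (\ref{eqxi}) make the line bundle unnecessary.

\begin{cor}\label{coralt}
Under the hypotheses of Theorem \ref{agreement}, we have
\[\chow^{\Delta}_p(\Dperf(X)) = \Chow^{\Delta}_p(\Dperf(X)) \cong \Chow^{-p}(X)~.\]
\end{cor}
\begin{proof}
Both cones have class $[A] - [B]$ in $\Kzero(\cK_{(p+1)})$, so $\mathfrak{I} \subset q^{\natural}(\ker i)$. By the proof of Theorem \ref{agreement}, the elements $q^{\natural}(\xi_f)$ generate $q^{\natural}(\ker i)$. Each of them lies in $\mathfrak{I}$: take for $\alpha: N \to \cO_W$ the inclusion and for $\beta: N \to \cO_W$ multiplication by $f^{-1}$. Their cones are $\cO_W/N$ and $\cO_W/f^{-1}N \cong f\cO_W/N$.
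\end{proof}

\end{document}
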